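\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RX}{\R[z]}
\newcommand{\weyl}{\mathcal{W}}
\newcommand{\Image}{\mathcal{T}}
\newcommand{\posmat}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\SOS}{\mathrm{SOS}}
\newcommand{\filt}[1]{\mathcal{F}_{#1}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\sprod}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fsos}{f_{\mathrm{sos}}}
\newcommand{\fmom}{f_{\mathrm{mom}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

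\title{A short proof of convergence for the Chebyshev hierarchy\\
of trigonometric polynomials with crystallographic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hubert, Metzlaff, Moustrou and Riener bound the minimum of a Weyl group invariant trigonometric polynomial from below by a hierarchy of semi--definite programs. They deduce its convergence from the Positivstellensatz of Hol and Scherer.

We give a direct proof. The expansion of one square shows that the best certified lower bound of a polynomial can be imposed as an equation without creating a contradiction. Doing so for the objective function and then for each coordinate produces a feasible point at which the limit of the hierarchy is attained. This needs no separation theorem, spectral theorem, maximal module or P\'olya's theorem.

As a complement, we show that the Archimedean hypothesis always holds for the explicit matrices of types $\mathrm{A}$, $\mathrm{B}$, $\mathrm{C}$, $\mathrm{D}$ and $\mathrm{G}$. For these, convergence is unconditional.
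\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\R^n$ be the weight lattice of a root system with Weyl group $\weyl$. We are interested in the minimum $f^*$ of a real--valued trigonometric polynomial
\[
f(u)=\sum_{\mu\in\Omega}c_\mu\exp(-2\pi\mathrm{i}\,\sprod{\mu,u})
\]
whose coefficients are constant on the orbits of $\weyl$. Hubert, Metzlaff, Moustrou and Riener \cite{HMMR} rewrite $f$ as an ordinary polynomial on a compact set $\Image=\{z\in\R^n\mid\posmat(z)\succeq0\}$, where $\posmat$ is a matrix polynomial. Following \cite{Las01,HL06}, they attach to it a moment and sums of squares hierarchy, truncated by a weighted degree in the basis of generalized Chebyshev polynomials. Their central result \cite[Theorem 3.5]{HMMR} is that the hierarchy converges to $f^*$ when the quadratic module of $\posmat$ is Archimedean. The substance of their proof lies in the Positivstellensatz of Hol and Scherer \cite{SH06}, which they quote.

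In the form required there, this is a case of the representation theorem of Putinar \cite{Put93} and Jacobi \cite{Jac01}, of which several proofs are known. The analytic ones separate a polynomial from the module by a linear functional. They continue with the spectral theorem \cite{Put93,Sch17}, or with the Krein--Milman theorem and a classification of pure states \cite{BSS12,KS10}. The constructive ones combine P\'olya's theorem with an approximation argument \cite{Sch05,Ave13}.

Closest to the present article is the algebraic proof of Marshall \cite{Mar02}, \cite[Theorem 5.4.4]{Mar08}, which has two halves. The first enlarges a module to a maximal one by Zorn's lemma and proves that such a module is given by a ring homomorphism to $\R$. This yields a certificate with a sum of squares $a$ as a denominator. The second removes the denominator by expanding $(N-a)^2(f+r)$ and lowering $r$ step by step. We borrow that expansion. Our observation is that it requires no sign condition on $a$. It therefore applies to ideals, and then it constructs the point by itself, so that the first half disappears. We have not found this argument in the literature.

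The idea is already visible for the root system $\mathrm{A}_1$, where $\Image=[-1,1]$. Let $\lambda$ be the supremum of the lower bounds for $f$ that sums of squares can derive from $1-z^2\geq0$. The expansion shows that we still cannot derive $-1\geq0$ after adding the equation $f=\lambda$. Let $w$ be the supremum of the lower bounds for $z$ that can now be derived, and add the equation $z=w$ as well. Every polynomial has become a constant, and no negative constant is derivable. Hence $1-w^2\geq0$ and $f(w)=\lambda$, which gives $\lambda\geq f^*$. In $n$ variables there are $n+1$ steps instead of two. One finds a common eigenvector of commuting symmetric matrices in the same way, by passing repeatedly to a lowest eigenspace.

Section \ref{sec_setting} fixes the notation. Section \ref{sec_proof} contains the whole proof, whose core is Lemma \ref{lem_key}, and ends with the max--min version \cite[Theorem 3.8]{HMMR}. The definition of ``Archimedean'' in \cite{HMMR} is formally weaker than the presence of a ball constraint. We pass from one to the other by the classical argument of W\"ormann \cite{BW01}. This rests on the real Nullstellensatz, the only result that we quote from real algebraic geometry. Section \ref{sec_case} is a complement. It shows that, for the explicit matrices used in \cite{HMMR}, both the hypothesis and the Nullstellensatz can be dropped.

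\section{Invariant trigonometric polynomials}\label{sec_setting}

We recall the setting of \cite{HMMR}, with the theory of root systems taken from \cite[Chapitre VI]{Bou}.

\subsection{Weights and generalized cosines}

Fix an irreducible reduced crystallographic root system in $\R^n$ with Weyl group $\weyl$, weight lattice $\Omega$, dominant weights $\Omega^+$, fundamental weights $\omega_1,\ldots,\omega_n$ and highest root $\rho_0$. The functions $\fe^\mu(u):=\exp(-2\pi\mathrm{i}\,\sprod{\mu,u})$ with $\mu\in\Omega$ span the algebra $\C[\Omega]$ of trigonometric polynomials. Its invariants have as a basis the \textbf{generalized cosines}
\[
\fc_\mu:=\frac{1}{|\weyl|}\sum_{A\in\weyl}\fe^{A\mu},\qquad\mu\in\Omega^+,
\]
and form a polynomial algebra in $\fc_{\omega_1},\ldots,\fc_{\omega_n}$ \cite[Chapitre VI, \S3, Th\'eor\`eme 1]{Bou}.

Complex conjugation permutes the $\fc_\mu$, and also these $n$ generators. We replace each conjugate pair by its real and imaginary part. The generators then define a map $\fc:\R^n\to\R^n$, and $g\mapsto g\circ\fc$ identifies $\RX=\R[z_1,\ldots,z_n]$ with the real--valued invariants. The basis above becomes the basis of \textbf{generalized Chebyshev polynomials} $T_\mu\in\RX$, $\mu\in\Omega^+$.

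\subsection{The weighted degree}

For $d\in\N$, let $\filt{d}\subseteq\RX$ be the span of the $T_\mu$ with $\sprod{\mu,\rho_0^\vee}\leq d$. The orbit of the coroot $\rho_0^\vee$ is centrally symmetric and spans $\R^n$, so
\[
\norm{\mu}_\weyl:=\max_{A\in\weyl}\,\sprod{A\mu,\rho_0^\vee}
\]
is a $\weyl$--invariant norm. Since $\rho_0^\vee$ is dominant, the maximum is attained at the identity for dominant $\mu$. Thus $\filt{d}$ consists of the real--valued invariants whose frequencies all have norm at most $d$. It is finite dimensional and, by the triangle inequality,
\begin{equation}\label{eq_filt}
1\in\filt{0}\subseteq\filt{1}\subseteq\ldots,\qquad\bigcup_{d\in\N}\filt{d}=\RX,\qquad\filt{d}\,\filt{d'}\subseteq\filt{d+d'}.
\end{equation}
Nothing else about these spaces is used below. In particular, the proof covers reducible root systems with any filtration that satisfies \eqref{eq_filt}.

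\subsection{The feasible region}

The set $\Image:=\fc(\R^n)$ is nonempty and compact. Throughout, $\posmat\in\RX^{m\times m}$ is an arbitrary symmetric matrix polynomial with
\[
\Image=\{z\in\R^n\mid\posmat(z)\succeq0\}.
\]
The minimum of the trigonometric polynomial that corresponds to $f\in\RX$ is then $f^*=\min_{z\in\Image}f(z)$.

\section{Convergence of the Chebyshev hierarchy}\label{sec_proof}

\subsection{Certified lower bounds}

A \textbf{quadratic module} is a set $M\subseteq\RX$ that contains $1$ and is closed under addition and under multiplication by squares. The smallest one is the set $\SOS$ of sums of squares. We write $g\leq_M h$ for $h-g\in M$. Such inequalities can be added, chained, and multiplied by sums of squares, in particular by nonnegative constants. We call $M$
\begin{itemize}
\item \textbf{proper}, if $-1\notin M$, or equivalently if $M$ contains no negative constant;
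\item \textbf{bounded}, if every $a\in\RX$ satisfies $a\leq_M N$ for some constant $N>0$.
\end{itemize}

\subsubsection{Bounded elements}

The first lemma is standard and goes back to Vidav \cite{Vid59}.

\begin{lemma}\label{lem_ball}
For a quadratic module $M$, the set $B(M):=\{a\in\RX\mid a^2\leq_M N\text{ for some }N>0\}$ is a subalgebra of $\RX$. If $\norm{z}^2\leq_M R$ for a constant $R$, then $M$ is bounded.
\end{lemma}
\begin{proof}
Constants lie in $B(M)$. If $a^2\leq_M N$ and $b^2\leq_M N'$, then
\[
(a+b)^2\leq_M 2a^2+2b^2\leq_M 2N+2N'\qquad\text{and}\qquad a^2b^2\leq_M N\,b^2\leq_M NN'.
\]
If $\norm{z}^2\leq_M R$, then $B(M)$ contains every $z_i$ and thus equals $\RX$. Now use $2a\leq_M 1+a^2$.
\end{proof}

\subsubsection{Imposing the best bound as an equation}

\begin{lemma}\label{lem_key}
Let $M$ be a proper bounded quadratic module and $g\in\RX$. Then $\lambda:=\sup\{r\in\R\mid r\leq_M g\}$ is finite, and $M+(g-\lambda)\,\RX$ is again a proper bounded quadratic module.
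\end{lemma}
\begin{proof}
There is a constant $C$ with $-C\leq_M g\leq_M C$. As $M$ is proper, $-C\leq\lambda\leq C$. After subtracting $\lambda$ from $g$, we may assume $\lambda=0$, so that $-\varepsilon\leq_M g$ for all $\varepsilon>0$.

The set $M+g\,\RX$ is a quadratic module, and it is bounded because it contains $M$. Suppose that it contains $-1$. Then $1\leq_M a\,g$ for some $a\in\RX$. Choose $N>0$ with $a^2g\leq_M N$, and then $N'>0$ with $(N-a)^2\leq_M N'$. For every $\varepsilon>0$,
\[
N^2g\;=\;(N-a)^2g+2N\,a\,g-a^2g\;\geq_M\;-\varepsilon\,(N-a)^2+2N-N\;\geq_M\;N-\varepsilon N'.
\]
The choice $\varepsilon=N/(2N')$ gives $g\geq_M 1/(2N)$, which contradicts $\lambda=0$.
\end{proof}

\begin{theorem}\label{thm_point}
Let $M$ be a proper bounded quadratic module, $f\in\RX$ and $\lambda:=\sup\{r\in\R\mid r\leq_M f\}$. There is a point $w\in\R^n$ with $f(w)=\lambda$ and $h(w)\geq0$ for all $h\in M$.
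\end{theorem}
\begin{proof}
Apply Lemma \ref{lem_key} to $f,z_1,\ldots,z_n$ in turn, each time with the module obtained in the previous step. We obtain $w_1,\ldots,w_n\in\R$, such that
\[
M':=M+(f-\lambda)\,\RX+(z_1-w_1)\,\RX+\ldots+(z_n-w_n)\,\RX
\]
is a proper quadratic module. Let $h\in M'$. Since $h(w)-h$ lies in the ideal generated by the $z_i-w_i$, the constant $h(w)$ belongs to $M'$ and is therefore nonnegative. This applies to all $h\in M$ and to $h=\pm(f-\lambda)$.
\end{proof}

\subsection{The Archimedean hypothesis}

As in \cite{HMMR}, a quadratic module is called \textbf{Archimedean}, if it contains a polynomial $p$ for which $\{z\in\R^n\mid p(z)\geq0\}$ is compact. When $p=R-\norm{z}^2$, the module is bounded by Lemma \ref{lem_ball}. For arbitrary $p$, we use the weak form of the real Nullstellensatz.

\begin{theorem}\label{thm_null}
\emph{\cite[\S4.1]{BCR}} If an ideal $I\subseteq\R[y_1,\ldots,y_k]$ has no zero in $\R^k$, then $-1$ is a sum of squares modulo $I$.
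\end{theorem}

The next statement is due to Schm\"udgen \cite{Sch91}. The second paragraph of the proof is W\"ormann's argument \cite{BW01}, see also \cite{Ave13}.

\begin{proposition}\label{prop_arch}
Every Archimedean quadratic module $M$ is bounded.
\end{proposition}
\begin{proof}
Take $p\in M$ as in the definition and $R>0$, such that $g:=R-\norm{z}^2$ is positive wherever $p\geq0$. The equations $s^2=p(z)$ and $t^2=-g(z)$ have no real solution $(z,s,t)$. By Theorem \ref{thm_null}, $-1$ is a sum of squares in $\R[z,s,t]/(s^2-p,\,t^2+g)$. This ring is free over $\RX$ with basis $1,s,t,st$, and the coefficient of $1$ in $(a_0+a_1s+a_2t+a_3st)^2$ is $(a_0^2+a_1^2p)-g\,(a_2^2+a_3^2p)$. Hence $-1=q-g\,q'$ for some $q,q'\in M$, and so $(1+q)\,g=q'g^2\in M$.

By Lemma \ref{lem_ball}, the quadratic module $\SOS+\SOS\,g$ contains $N-q$ for some $N>0$. Multiplication by $1+q$ maps this module into $M$. Therefore,
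\[
(1+N/2)^2-(1+q)=(1+q)(N-q)+(q-N/2)^2\in M.
\]
We obtain $\norm{z}^2\leq_M(1+q)\norm{z}^2\leq_M R\,(1+q)\leq_M R\,(1+N/2)^2$, and Lemma \ref{lem_ball} applies to $M$.
\end{proof}

\subsection{The moment and SOS hierarchy}

Let $\QM(\posmat)$ be the set of all finite sums of polynomials
\begin{equation}\label{eq_gens}
a^2\qquad\text{and}\qquad\bQ^t\,\posmat\,\bQ=\mathrm{Trace}(\posmat\,\bQ\,\bQ^t)
\end{equation}
with $a\in\RX$ and $\bQ\in\RX^m$. It is a quadratic module, and for $w\in\R^n$ we have
\begin{equation}\label{eq_points}
w\in\Image\quad\Longleftrightarrow\quad h(w)\geq0\ \text{ for all }h\in\QM(\posmat),
\end{equation}
where constant vectors $\bQ$ give the implication from right to left. Since $\Image\neq\emptyset$, the module is proper.

Let $D\in\N$ be minimal, such that the entries of $\posmat$ lie in $\filt{2D}$. For $d\geq D$, we obtain the \textbf{truncation} $\QM(\posmat)_d$ by allowing only $a\in\filt{d}$ and $\bQ\in\filt{d-D}^m$ in \eqref{eq_gens}. By \eqref{eq_filt}, it is contained in $\filt{2d}$, and the truncations increase to $\QM(\posmat)$.

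For a linear functional $\fL\in\filt{2d}^*$, the \textbf{moment matrix} $\mathbf{H}^{\fL}_d$ and the \textbf{localized matrix} $\mathbf{H}^{\posmat*\fL}_{d-D}$ represent, in the Chebyshev basis, the quadratic forms $a\mapsto\fL(a^2)$ on $\filt{d}$ and $\bQ\mapsto\fL(\bQ^t\,\posmat\,\bQ)$ on $\filt{d-D}^m$. Both are positive semi--definite if and only if $\fL\geq0$ on $\QM(\posmat)_d$. For $d\geq D$ with $f\in\filt{2d}$, the \textbf{Chebyshev hierarchy} of \cite{HMMR} is therefore
\begin{align*}
\fmom^d&:=\inf\{\fL(f)\mid\fL\in\filt{2d}^*,\ \fL(1)=1,\ \fL\geq0\text{ on }\QM(\posmat)_d\},\\
\fsos^d&:=\sup\{r\in\R\mid f-r\in\QM(\posmat)_d\},
\end{align*}
with $\sup\emptyset=-\infty$. We can now prove \cite[Theorem 3.5]{HMMR}.

\begin{theorem}\label{thm_main}
For every $f\in\RX$, the hierarchy has these properties.
\begin{enumerate}
\item Both $\fsos^d$ and $\fmom^d$ are non--decreasing in $d$.
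\item At every order, $\fsos^d\leq\fmom^d\leq f^*$.
\item If $\QM(\posmat)$ is Archimedean, then $\fsos^d$ and $\fmom^d$ tend to $f^*$ as $d\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{1.} We have $\QM(\posmat)_d\subseteq\QM(\posmat)_{d+1}$. Hence a feasible $r$ of order $d$ is feasible of order $d+1$, and a feasible $\fL$ of order $d+1$ restricts to a feasible functional of order $d$.

\emph{2.} For feasible $r$ and $\fL$, we have $\fL(f)-r=\fL(f-r)\geq0$. By \eqref{eq_points}, the evaluation at a minimizer of $f$ on $\Image$ is a feasible functional.

\emph{3.} The module $\QM(\posmat)$ is proper, and it is bounded by Proposition \ref{prop_arch}. Theorem \ref{thm_point} and \eqref{eq_points} provide $w\in\Image$ with
\[
f^*\leq f(w)=\sup\{r\in\R\mid f-r\in\QM(\posmat)\}=\lim_{d\to\infty}\fsos^d.
\]
Together with \emph{2.}, this proves both limits.
\end{proof}

\subsection{Varying the coefficients}

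The spectral bounds for chromatic numbers in \cite[\S4]{HMMR} require an additional maximization. Let $S\subseteq\Omega^+\setminus\{0\}$ be finite, let $K\subseteq\R^S$ be a nonempty polytope and write $f_c:=\sum_{\mu\in S}c_\mu T_\mu$ for $c\in K$. For $d$ large enough, set
\[
F(S):=\max_{c\in K}\,(f_c)^*\qquad\text{and}\qquad F(S,d):=\sup_{c\in K}\,(f_c)^d_{\mathrm{sos}}.
\]
Expressing the sums of squares by their Gram matrices turns $F(S,d)$ into the semi--definite program of \cite[Theorem 3.8]{HMMR}, which is the following statement.

\begin{corollary}\label{cor_maxmin}
The values $F(S,d)$ are non--decreasing in $d$. They tend to $F(S)$ if $\QM(\posmat)$ is Archimedean.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm_main} to each $f_c$ and exchange the suprema over $c$ and $d$.
\end{proof}

\section{A case study: the Hermite matrices}\label{sec_case}

A compact feasible region does not force a quadratic module to be Archimedean \cite[Example 6.3.1]{PD01}. For this reason, \cite[Remark 3.2]{HMMR} proposes to append a ball constraint to $\posmat$. We show that this is unnecessary for the explicit matrices of that article. The proof of Theorem \ref{thm_main} does not depend on this section.

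Let the root system be of type $\mathrm{A}$, $\mathrm{B}$, $\mathrm{C}$, $\mathrm{D}$ or $\mathrm{G}$. In type $\mathrm{A}$, let $\nu_1,\ldots,\nu_m$ be the elements of $\weyl\omega_1$. In the other types, take one element from each pair $\pm\nu$ in this orbit. The $\nu_k$ span $\R^n$, and $\weyl$ permutes the functions $x_k:=(\fe^{\nu_k}+\fe^{-\nu_k})/2$. Hence every real symmetric polynomial in the $x_k$ belongs to $\RX$. The \textbf{Hermite matrix} has the entries
\begin{equation}\label{eq_hermite}
\posmat_{ij}=\frac{1}{2m}\sum_{k=1}^m(1-x_k^2)\,x_k^{i+j-2},\qquad1\leq i,j\leq m.
\end{equation}
A binomial expansion in $\fe^{\pm\nu_k}$ gives the formula displayed in \cite[Theorem 2.9]{HMMR}. It is proven in \cite{HMR} that this matrix is positive semi--definite exactly on $\Image$.

\begin{proposition}\label{prop_hermite}
For the matrix \eqref{eq_hermite}, the module $M=\QM(\posmat)$ is bounded.
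\end{proposition}
\begin{proof}
Let $\sigma_0=1,\sigma_1,\ldots,\sigma_m\in\RX$ be the elementary symmetric functions of $x_1,\ldots,x_m$, and let $\sigma_j^{(k)}$ be those with $x_k$ omitted.

\emph{1. The $\sigma_j$ lie in $B(M)$.} For $1\leq j\leq m$, we have $\sigma_{j-1}^{(k)}=\sum_{i=0}^{j-1}(-1)^i\sigma_{j-1-i}\,x_k^i$. With the vector $\bQ_j:=(\sigma_{j-1},-\sigma_{j-2},\ldots,(-1)^{j-1},0,\ldots,0)^t\in\RX^m$, this gives
\[
h_j:=2m\,\bQ_j^t\,\posmat\,\bQ_j=\sum_{k=1}^m\big(\sigma_{j-1}^{(k)}\big)^2-\sum_{k=1}^m\big(x_k\,\sigma_{j-1}^{(k)}\big)^2\in M.
\]
As formal polynomials in the $x_k$, the two sums are symmetric, homogeneous of degree $2j-2$ and $2j$, and at most quadratic in each variable. They are thus linear combinations of products $\sigma_a\sigma_b$ with $a+b=2j-2$ and $a+b=2j$, respectively. The monomial $x_1^2\cdots x_j^2$ has coefficient $j$ in the second sum. Among these products it occurs only in $\sigma_j^2$, with coefficient $1$. So $h_j+j\,\sigma_j^2$ is a linear combination of products $\sigma_a\sigma_b$ with $a+b\in\{2j-2,2j\}$ and $(a,b)\neq(j,j)$.

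The function $\varphi(a):=(m-a)^2$ is strictly convex and strictly decreasing on $[0,m]$. Hence $\varphi(a)+\varphi(b)>2\varphi(j)$ for all these pairs. For $\tau>0$ and $E_a:=\tau^{\varphi(a)}\sigma_a$, we obtain
\[
\sum_{j=1}^m\tau^{2\varphi(j)}h_j=-\sum_{j=1}^m j\,E_j^2+q_\tau(E_0,\ldots,E_m),
\]
where $q_\tau$ is a real quadratic form whose coefficients tend to $0$ as $\tau\to\infty$. Fix $\tau$ so large that $\frac12(X_0^2+\ldots+X_m^2)-q_\tau(X)$ is positive semi--definite and thus a sum of squares. Then
\[
\sum_{j=1}^m(2j-1)\,E_j^2\;\leq_M\;E_0^2=\tau^{2m^2},
\]
and the claim follows.

\emph{2. Every $a\in\RX$ has an upper bound.} This is Brumfiel's argument that $B(M)$ is integrally closed \cite{Bru79}. Each $x_k$ is a root of $\sum_j(-1)^j\sigma_jX^{m-j}$, and $\fe^{\pm\nu_k}$ are roots of $X^2-2x_kX+1$. The $\nu_k$ generate a sublattice of finite index in $\Omega$, so every $\fe^\mu$ has a positive power that is a product of the $\fe^{\pm\nu_k}$. Therefore $\C[\Omega]$ is integral over the algebra $B(M)$, and $a^r=\sum_{i<r}b_i\,a^i$ for some $r\geq1$ and $b_i\in B(M)$. For a suitable $N>0$,
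\[
a^{2r}\;\leq_M\;r\sum_{i<r}b_i^2\,a^{2i}\;\leq_M\;N\sum_{i<r}a^{2i},
\]
where the first difference is $\sum_{i<j<r}(b_ia^i-b_ja^j)^2$. For a large constant $C$, the univariate polynomial $C+X^{2r}-N\sum_{i<r}X^{2i}-X$ is nonnegative on $\R$ and hence a sum of squares. Substituting $X=a$ yields $a\leq_M C$.
\end{proof}

In particular, $\QM(\posmat)$ contains some $R-\norm{z}^2$. For the Hermite matrices, Theorem \ref{thm_main} and Corollary \ref{cor_maxmin} therefore hold without any hypothesis, and their proofs do not need Theorem \ref{thm_null}.

\begin{remark}
For general $\posmat$, the real Nullstellensatz cannot be bypassed, because the convergence theorem implies it. Let $I\subseteq\RX$ be an ideal without real zeros and let $q>0$ be the sum of the squares of its generators. If $\posmat$ is a Hermite matrix, then $q\,\posmat$ also describes $\Image$. Write $R-\norm{z}^2=s+h$ with $s\in\SOS$ and $h$ a sum of terms $\bQ^t\,\posmat\,\bQ$. Then $q\,h\in\QM(q\,\posmat)$ has a compact nonnegativity set, so this module is Archimedean. Convergence for $f=-\norm{z}^2$ gives $R'-\norm{z}^2\in\QM(q\,\posmat)\subseteq\SOS+I$ for some $R'$. The module $\SOS+I$ is thus bounded. By Theorem \ref{thm_point}, it cannot be proper, which is the assertion of Theorem \ref{thm_null}.
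\end{remark}

\section*{Conclusion}

For a bounded quadratic module, the convergence of the Chebyshev hierarchy follows from $n+1$ applications of one elementary lemma. The same argument proves the Positivstellensatz behind it: if $f>0$ on $\Image$, then $\lambda=f(w)>0$ in Theorem \ref{thm_point}, and so $f\in\QM(\posmat)$. The root system enters only through the filtration and through the Hermite matrices, whose modules are always bounded.

The argument gives no rate of convergence. Degree bounds are available for matrix constraints in \cite{Hua24} and for scalar constraints in \cite{TB26}. It would be interesting to know whether the explicit certificates of Section \ref{sec_case} lead to sharper rates in the weighted degree.

\begin{thebibliography}{99}

\bibitem{Ave13} G.~Averkov. Constructive proofs of some Positivstellens\"atze for compact semialgebraic subsets of $\R^d$. \emph{J. Optim. Theory Appl.} 158 (2013), 410--418.

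\bibitem{BW01} R.~Berr and T.~W\"ormann. Positive polynomials on compact sets. \emph{Manuscripta Math.} 104 (2001), 135--143.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{Bou} N.~Bourbaki. \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}. Hermann, 1968.

\bibitem{Bru79} G.~Brumfiel. \emph{Partially Ordered Rings and Semi-Algebraic Geometry}. Cambridge University Press, 1979.

\bibitem{BSS12} S.~Burgdorf, C.~Scheiderer and M.~Schweighofer. Pure states, nonnegative polynomials and sums of squares. \emph{Comment. Math. Helv.} 87 (2012), 113--140.

\bibitem{HL06} D.~Henrion and J.-B.~Lasserre. Convergent relaxations of polynomial matrix inequalities and static output feedback. \emph{IEEE Trans. Automat. Control} 51 (2006), 192--202.

\bibitem{Hua24} L.~Huang. On the complexity of matrix Putinar's Positivstellensatz. arXiv:2406.13980, 2024.

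\bibitem{HMMR} E.~Hubert, T.~Metzlaff, P.~Moustrou and C.~Riener. Optimization of trigonometric polynomials with crystallographic symmetry and spectral bounds for set avoiding graphs. arXiv:2303.09487. Statement numbers refer to the version of March 2023.

\bibitem{HMR} E.~Hubert, T.~Metzlaff and C.~Riener. Orbit spaces of Weyl groups acting on compact tori: a unified and explicit polynomial description. arXiv:2203.13152.

\bibitem{Jac01} T.~Jacobi. A representation theorem for certain partially ordered commutative rings. \emph{Math. Z.} 237 (2001), 259--273.

\bibitem{KS10} I.~Klep and M.~Schweighofer. Pure states, positive matrix polynomials and sums of hermitian squares. \emph{Indiana Univ. Math. J.} 59 (2010), 857--874.

\bibitem{Las01} J.-B.~Lasserre. Global optimization with polynomials and the problem of moments. \emph{SIAM J. Optim.} 11 (2001), 796--817.

\bibitem{Mar02} M.~Marshall. A general representation theorem for partially ordered commutative rings. \emph{Math. Z.} 242 (2002), 217--225.

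\bibitem{Mar08} M.~Marshall. \emph{Positive Polynomials and Sums of Squares}. American Mathematical Society, 2008.

\bibitem{PD01} A.~Prestel and C.~Delzell. \emph{Positive Polynomials}. Springer, 2001.

\bibitem{Put93} M.~Putinar. Positive polynomials on compact semi-algebraic sets. \emph{Indiana Univ. Math. J.} 42 (1993), 969--984.

\bibitem{SH06} C.~Scherer and C.~Hol. Matrix sum-of-squares relaxations for robust semi-definite programs. \emph{Math. Program.} 107 (2006), 189--211.

\bibitem{Sch91} K.~Schm\"udgen. The $K$-moment problem for compact semi-algebraic sets. \emph{Math. Ann.} 289 (1991), 203--206.

\bibitem{Sch17} K.~Schm\"udgen. \emph{The Moment Problem}. Springer, 2017.

\bibitem{Sch05} M.~Schweighofer. Optimization of polynomials on compact semialgebraic sets. \emph{SIAM J. Optim.} 15 (2005), 805--825.

\bibitem{TB26} A.~Taveira Blomenhofer, S.~Gribling, D.~Henrion, M.~Korda, P.~Kumar, V.~Magron, L.~Slot, L.~F.~Vargas and J.~Vera. Optimal degree bounds for sum-of-squares representations. arXiv:2610.24638, 2026.

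\bibitem{Vid59} I.~Vidav. On some $*$-regular rings. \emph{Acad. Serbe Sci. Publ. Inst. Math.} 13 (1959), 73--80.

\end{thebibliography}

\end{document}
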